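\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\DE}{\mathcal{D}'_{E'_{\ast}}}
\newcommand{\Rn}{\mathbb{R}^{n}}

\begin{document}

\title[An elementary proof of the boundary value theorem]{An elementary proof of the boundary value theorem in translation-invariant distribution spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dimovski, Pilipovi\'{c}, and Vindas that describes the holomorphic functions on a truncated wedge having strong boundary values in a space of type $\DE$. The argument starts from the definitions and uses Taylor's formula in one real variable, the mean value property, and the Banach--Steinhaus theorem. It needs neither the structure theory of $\DE$ nor any earlier theorem on boundary values. The heat kernel characterization of $\DE$ is obtained in the same way.
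\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main boundary value theorem of Dimovski, Pilipovi\'{c}, and Vindas \cite[Thm.~3.3]{dpv-bv}. The theorem concerns the spaces $\DE$, which those authors attached in \cite{dpv} to a translation-invariant Banach space $E$, and which include the Schwartz spaces $\mathcal{D}'_{L^{p}}$, $1\leq p\leq\infty$, with or without weights. For a holomorphic function $F$ on a truncated wedge, suitably bounded away from the edge, it asserts the equivalence of three properties of the slices $F(\:\cdot\:+iy)$: polynomial growth in $E'$, strong convergence in $\DE$ as $y\to0$, and boundedness in $\DE$.

The only earlier proof of this theorem that we know is the original one. It decomposes $F$ by means of the structure theorem for $\DE$ from \cite{dpv} and finds the boundary value of each piece in $\mathcal{S}'(\Rn)$ from the classical theory \cite{C-M}. It then upgrades the convergence with the help of almost analytic extensions, dominated convergence for vector-valued integrals, and a convolution criterion for convergence, also from \cite{dpv}. The converse rests on the structure theorem and on Cauchy estimates with values in $E'$. Related results have since been found in other settings. Debrouwere and Kalmes \cite{D-K} treat zero solutions of hypoelliptic operators in local spaces of distributions and ultradistributions, using a Stokes type formula. Boundary values of orbit maps of one-parameter groups are studied by Frahm, Neeb, and \'{O}lafsson \cite{FNO} in the unitary case, through Laplace transforms, and by Simon \cite{simon}, who obtains weak-$\ast$ limits without unitarity.

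We use none of these results. The simplification comes from proving boundedness before convergence, and from testing the slices only against compactly supported smooth functions. Taylor's formula on the segment from $y$ to a fixed point of the base turns polynomial growth into boundedness in a dual norm of finite order. By the Cauchy--Riemann equations, a family of slices that is bounded in one such norm is Lipschitz in the next one, and so it converges in a Banach space. Thus the limit never has to be identified, no limit is taken under an integral sign, and there is no weak convergence to upgrade. The converse is one application of the mean value property.

The two devices are classical. Trading powers of the distance to the boundary for derivatives of the test function is the usual way to produce distributional boundary values; see H\"{o}rmander \cite[Sect.~3.1]{hormander} and Straube \cite{straube}. When written out, our Taylor identity is a form of the formula of H\"{o}rmander that is employed in \cite{dpv-bv}. Averaging against a radial test function, to get growth estimates from a norm of negative order, is familiar from the work of Bell \cite{bell} and Straube \cite{straube} on harmonic functions. Our contribution is to show that, applied in the above order, they give the whole theorem for every $E$.

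Section \ref{preli} recalls the definitions and verifies the few consequences of them that we need. The boundary value theorem is proved in Section \ref{boundary values}. The proof also yields explicit orders and Lipschitz continuity up to the boundary of any bounded convex base (Corollary \ref{convex}). In Section \ref{heat} the same method gives the heat kernel characterization of $\DE$ \cite[Thm.~7.2]{dpv-bv}.

\section{Preliminaries}\label{preli}

The spaces $\mathcal{D}$, $\mathcal{S}$, $\mathcal{D}'$, $\mathcal{S}'$ are those of Schwartz on $\Rn$, and $\mathbb{N}=\{0,1,2,\dots\}$. We put $T_{h}g=g(\:\cdot\:+h)$ and $\check{g}=g(-\:\cdot\:)$. The dilates of $\psi\in\mathcal{S}$ are $\psi_{\varepsilon}=\varepsilon^{-n}\psi(\:\cdot\:/\varepsilon)$.

\subsection{Tubes and cones}
For a bounded open set $V\subset\Rn$, let $T^{V}=\Rn+iV$ and $d_{V}(y)=\operatorname{dist}(y,\partial V)$. The slices of a function $F$ on $T^{V}$ are denoted by $F_{y}=F(\:\cdot\:+iy)$. If $V$ is convex, then
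\begin{equation}\label{eqdist}
d_{V}(y+t(\theta-y))\geq t\,d_{V}(\theta), \qquad y,\theta\in V,\ \ 0<t\leq1.
\end{equation}
Indeed, $V$ contains the open ball $B$ with center $\theta$ and radius $d_{V}(\theta)$, hence also the ball $(1-t)y+tB$. Our main example of $V$ is $C(r)=\{y\in C:\:|y|<r\}$, where $C$ is a nonempty open convex cone with vertex at $0$. The case $C=\Rn$ is allowed.

\subsection{Translation-invariant Banach spaces}
As in \cite{dpv,dpv-bv}, we fix a Banach space $E$ with continuous dense inclusions $\mathcal{S}\subset E\subset\mathcal{S}'$, on which the translations act as bounded operators with
\begin{equation}\label{eqw}
\omega(h):=\|T_{-h}\|_{L(E)}\leq M'(1+|h|)^{\tau}, \qquad h\in\Rn,
\end{equation}
for some $M'>0$ and $\tau\geq0$. Then $\mathcal{D}$ is dense in $E$, and $E'\subset\mathcal{S}'$. The space $E'_{\ast}=L^{1}_{\check{\omega}}\ast E'$ consists of the convolutions $u\ast f$ with $\int|u|\check{\omega}<\infty$ and $f\in E'$, where $\langle u\ast f,\varphi\rangle=\langle f,\check{u}\ast\varphi\rangle$. We write
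$$
\|\varphi\|_{E,N}=\max_{|\beta|\leq N}\|\partial^{\beta}\varphi\|_{E}, \qquad N\in\mathbb{N}.
$$

The map $h\mapsto T_{h}g\in E$ is continuous for $g\in\mathcal{S}$, and so for all $g\in E$ by density and (\ref{eqw}). Consequently, for $\psi\in\mathcal{S}$ and $g\in E$, the integral in the identity
\begin{equation}\label{eqconv}
\partial^{\beta}(\psi_{\varepsilon}\ast g)=\varepsilon^{-|\beta|}\int_{\Rn}\partial^{\beta}\psi(h)\,T_{-\varepsilon h}g\,dh
\end{equation}
converges absolutely in $E$. Taking norms, we find for any $R>0$ that
\begin{equation}\label{eqsmooth}
\|\psi_{\varepsilon}\ast g\|_{E,N}\leq K\varepsilon^{-N}\|g\|_{E}, \qquad 0<\varepsilon\leq R,
\end{equation}
with $K=M'(1+R)^{N}\max_{|\beta|\leq N}\int|\partial^{\beta}\psi(h)|(1+R|h|)^{\tau}dh$.

\subsection{The distribution space $\DE$}
Let $\mathcal{D}_{E}$ be the Fr\'{e}chet space of those $\varphi\in E$ all of whose derivatives lie in $E$, with the norms $\|\cdot\|_{E,N}$. By definition, $\DE$ is its strong dual.

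This dual is a space of distributions because $\mathcal{D}$ is dense in $\mathcal{D}_{E}$ (cf.\ \cite[Prop.~8]{dpv}). To see the density, take $\varphi\in\mathcal{D}_{E}$ and $\psi\in\mathcal{D}$ with $\int\psi=1$. Formula (\ref{eqconv}), with $\beta=0$ and $g$ any derivative of $\varphi$, shows that $\psi_{\varepsilon}\ast\varphi\to\varphi$ in $\mathcal{D}_{E}$ as $\varepsilon\to0$. If $\varphi_{j}\in\mathcal{D}$ tend to $\varphi$ in $E$, then for fixed $\varepsilon$ the functions $\psi_{\varepsilon}\ast\varphi_{j}\in\mathcal{D}$ tend to $\psi_{\varepsilon}\ast\varphi$ in $\mathcal{D}_{E}$, by (\ref{eqsmooth}).

For $f\in\mathcal{D}'$ and $N\in\mathbb{N}$, set
$$
\|f\|_{-N}=\sup\{|\langle f,\varphi\rangle|:\:\varphi\in\mathcal{D},\ \|\varphi\|_{E,N}\leq1\},
$$
and let $X_{N}$ be the space of those $f$ for which this number is finite. By density, $X_{N}$ is the dual of the normed space $(\mathcal{D}_{E},\|\cdot\|_{E,N})$. It is therefore a Banach space, continuously included in $\DE$. Also, $X_{0}=E'$ with equal norms. The Banach--Steinhaus theorem says that a pointwise bounded family of continuous linear functionals on a Fr\'{e}chet space is equicontinuous. Hence, for $B\subset\DE$,
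\begin{equation}\label{eqBS}
\begin{split}
B\text{ is bounded in }\DE&\iff B\text{ is pointwise bounded on }\mathcal{D}_{E}\\
&\iff B\text{ is a bounded subset of some }X_{N}.
\end{split}
\end{equation}

\section{Boundary values of holomorphic functions}\label{boundary values}

We first isolate the one-variable estimate that removes the polynomial growth.

\begin{lemma}\label{taylor}
Let $k\in\mathbb{N}$ and $g\in C^{k+1}[0,1]$. If $|g^{(j)}(t)|\leq At^{-k}$ for $0<t\leq1$ and $0\leq j\leq k+1$, then $|g(0)|\leq4A$.
\end{lemma}
\begin{proof}
Taylor's formula at the point $1$ reads
$$
g(0)=\sum_{j=0}^{k}\frac{(-1)^{j}}{j!}g^{(j)}(1)+\frac{(-1)^{k+1}}{k!}\int_{0}^{1}t^{k}g^{(k+1)}(t)\,dt,
$$
so $|g(0)|\leq eA+A$.
\end{proof}

We can now prove \cite[Thm.~3.3]{dpv-bv}.

\begin{theorem}\label{main}
Let $F$ be holomorphic on $T^{C(r)}$, where $C$ is an open convex cone and $r>0$. Assume that all slices $F_{y}$ belong to $\DE$ and that, for every $r'>0$, those with $|y|>r'$ form a bounded subset of $\DE$. Then each of the conditions below implies the other two.
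\begin{itemize}
\item[$(i)$] There are constants $M$ and $\kappa$ such that
$$
F_{y}\in E'\quad\text{and}\quad\|F_{y}\|_{E'}\leq M\,d_{C(r)}(y)^{-\kappa}, \qquad y\in C(r).
$$
\item[$(ii)$] As $y\to0$ within $C$, the slices $F_{y}$ converge strongly in $\DE$.
\item[$(iii)$] The whole family $\{F_{y}:\:y\in C(r)\}$ is bounded in $\DE$.
\end{itemize}
When these conditions hold, every slice $F_{y}$ lies in $E'_{\ast}$.
\end{theorem}

\begin{proof}
Write $V=C(r)$ and note that $d_{V}\leq r$. Given $y,\theta\in V$ and $\varphi\in\mathcal{D}$, consider the smooth function
$$
g(t)=\langle F_{y+t(\theta-y)},\varphi\rangle, \qquad 0\leq t\leq1.
$$
The Cauchy--Riemann equations $\nabla_{y}F=i\nabla_{x}F$ and integration by parts give $g^{(j)}(t)=\langle F_{y+t(\theta-y)},(i(y-\theta)\cdot\nabla)^{j}\varphi\rangle$. So, if the slices lie in $X_{N}$,
\begin{equation}\label{eqkey}
|g^{(j)}(t)|\leq(\sqrt{n}\,|y-\theta|)^{j}\,\|F_{y+t(\theta-y)}\|_{-N}\,\|\varphi\|_{E,N+j}, \qquad j\in\mathbb{N}.
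\end{equation}

$(i)\Rightarrow(iii)$. Since $d_{V}$ is bounded, we may assume that $\kappa=k\in\mathbb{N}$. Fix $\theta$. By (\ref{eqdist}) and (\ref{eqkey}) with $N=0$,
$$
|g^{(j)}(t)|\leq At^{-k}\|\varphi\|_{E,k+1}, \qquad 0<t\leq 1,\ \ 0\leq j\leq k+1,
$$
where $A=(1+2r\sqrt{n})^{k+1}Md_{V}(\theta)^{-k}$. As $g(0)=\langle F_{y},\varphi\rangle$, Lemma \ref{taylor} yields $\|F_{y}\|_{-k-1}\leq4A$ for all $y\in V$.

$(iii)\Rightarrow(ii)$. By (\ref{eqBS}), there are $N$ and $L$ such that
\begin{equation}\label{eqbound}
\|F_{y}\|_{-N}\leq L, \qquad y\in V.
\end{equation}
Integrating (\ref{eqkey}) with $j=1$ over $[0,1]$, we get
$$
\|F_{y}-F_{\theta}\|_{-N-1}\leq\sqrt{n}\,L\,|y-\theta|, \qquad y,\theta\in V.
$$
By the Cauchy criterion, $F_{y}$ converges as $y\to0$ in the Banach space $X_{N+1}$, and hence strongly in $\DE$.

$(ii)\Rightarrow(iii)$. Let $\varphi\in\mathcal{D}_{E}$. The function $y\mapsto\langle F_{y},\varphi\rangle$ has a limit at $0$, so it is bounded for $|y|\leq r'$ with some $r'=r'(\varphi)>0$. It is bounded on the rest of $V$ by hypothesis. Now apply (\ref{eqBS}).

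$(iii)\Rightarrow(i)$. We again have (\ref{eqbound}). Choose a smooth radial function $\rho(\xi,\eta)$ on $\Rn\times\Rn$ with integral $1$ and compact support in the open unit ball, and put $\rho^{\eta}=\rho(\:\cdot\:,\eta)$. Let $y\in V$ and $\varepsilon=d_{V}(y)$. Since $F$ is harmonic, the mean value property gives
$$
F(x+iy)=\iint F(x+\varepsilon\xi+i(y+\varepsilon\eta))\,\rho(\xi,\eta)\,d\xi\,d\eta.
$$
Multiply by $\partial^{\alpha}\varphi(x)$, where $\varphi\in\mathcal{D}$ and $\alpha\in\mathbb{N}^{n}$, and integrate in $x$. By Fubini's theorem,
$$
\langle F_{y},\partial^{\alpha}\varphi\rangle=\int_{|\eta|<1}\langle F_{y+\varepsilon\eta},\partial^{\alpha}((\rho^{\eta})_{\varepsilon}\ast\varphi)\rangle\,d\eta.
$$
By (\ref{eqbound}) and (\ref{eqsmooth}) with $R=r$, the integrand has modulus at most $LK\varepsilon^{-N-|\alpha|}\|\varphi\|_{E}$. Here $K$ can be taken independent of $\eta$, because $\rho$ is smooth and compactly supported. Therefore $\partial^{\alpha}F_{y}\in E'$ and
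\begin{equation}\label{eqder}
\|\partial^{\alpha}F_{y}\|_{E'}\leq M_{\alpha}\,d_{V}(y)^{-N-|\alpha|}, \qquad y\in V,\ \ \alpha\in\mathbb{N}^{n},
\end{equation}
with $M_{\alpha}$ independent of $y$. The case $\alpha=0$ is $(i)$.

For the last assertion, let $P=\prod_{l=1}^{n}(1+\partial_{l})$, and let $u(x)$ equal $e^{-x_{1}-\dots-x_{n}}$ on $[0,\infty)^{n}$ and $0$ elsewhere. Then $Pu=\delta$ and $u$ decays exponentially, so $F_{y}=u\ast PF_{y}$ in $\mathcal{S}'$. We have $u\in L^{1}_{\check{\omega}}$ by (\ref{eqw}) and $PF_{y}\in E'$ by (\ref{eqder}). Thus $F_{y}\in E'_{\ast}$.
\end{proof}

The two standing assumptions on the slices were needed only for $(ii)\Rightarrow(iii)$. The other steps give the following quantitative statement.

\begin{corollary}\label{convex}
Let $F$ be holomorphic on $T^{V}$, where $V\subset\Rn$ is nonempty, open, bounded, and convex, and let $k,N\in\mathbb{N}$. If $F_{y}\in E'$ and $\|F_{y}\|_{E'}\leq Md_{V}(y)^{-k}$ on $V$, then $y\mapsto F_{y}$ is bounded in $X_{k+1}$ and extends to a Lipschitz map $\overline{V}\to X_{k+2}$. If the slices are bounded in $X_{N}$, then they lie in $E'_{\ast}$ and satisfy (\ref{eqder}).
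\end{corollary}
\begin{proof}
The estimates above use only that $V$ is an open convex subset of a ball of radius $r$. A Lipschitz map from $V$ into a Banach space extends to $\overline{V}$ with the same constant.
\end{proof}

\section{Heat kernel characterization}\label{heat}

Fix $0<t_{0}<\infty$. We consider smooth solutions of
\begin{equation}\label{eqheat}
\partial_{t}U=\Delta_{x}U\qquad\text{on }\Rn\times(0,t_{0}),
\end{equation}
and write $U_{t}=U(\:\cdot\:,t)$. The idea of describing generalized functions by such solutions is due to Matsuzawa \cite{M1990}. The next result is \cite[Thm.~7.2]{dpv-bv}. It was derived there from the structure theorem, Matsuzawa's description of $\mathcal{S}'$, a uniqueness theorem for (\ref{eqheat}), and Tauberian class estimates. Lemma \ref{taylor} replaces all four.

\begin{theorem}\label{heatth}
A distribution $f\in\mathcal{D}'$ lies in $\DE$ precisely when $f=\lim_{t\to0^{+}}U_{t}$ in $\mathcal{D}'$ for a solution $U$ of (\ref{eqheat}) such that, for some $M,k\geq0$,
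\begin{equation}\label{eqheatbound}
U_{t}\in E'\quad\text{and}\quad\|U_{t}\|_{E'}\leq Mt^{-k}, \qquad 0<t<t_{0}.
\end{equation}
Moreover, for every solution of (\ref{eqheat}) that satisfies (\ref{eqheatbound}), $U_{t}$ converges strongly in $\DE$ as $t\to0^{+}$.
\end{theorem}
\begin{proof}
Let $U$ satisfy (\ref{eqheat}) and (\ref{eqheatbound}). We may assume that $k\in\mathbb{N}$. Put $\theta=t_{0}/2$. For $0<t<\theta$ and $\varphi\in\mathcal{D}$, the function $g(s)=\langle U_{t+s\theta},\varphi\rangle$ on $[0,1]$ satisfies
$$
|g^{(j)}(s)|=\theta^{j}|\langle U_{t+s\theta},\Delta^{j}\varphi\rangle|\leq As^{-k}\|\varphi\|_{E,2k+2}, \qquad 0<s\leq1,\ \ 0\leq j\leq k+1,
$$
with $A=(1+n\theta)^{k+1}M\theta^{-k}$. Lemma \ref{taylor} gives $\|U_{t}\|_{-2k-2}\leq4A$, and therefore
$$
\Big|\frac{d}{dt}\langle U_{t},\varphi\rangle\Big|=|\langle U_{t},\Delta\varphi\rangle|\leq4nA\|\varphi\|_{E,2k+4}, \qquad 0<t<\theta.
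$$
So $t\mapsto U_{t}$ is a Lipschitz map from $(0,\theta)$ into $X_{2k+4}$ and has a limit in that space as $t\to0^{+}$. This proves the last assertion and the sufficiency of the condition.

Conversely, let $f\in\DE$, so that $f\in X_{N}\subset\mathcal{S}'$ for some $N$. With $G(x)=(4\pi)^{-n/2}e^{-|x|^{2}/4}$, the function $U_{t}=f\ast G_{\sqrt{t}}$ solves (\ref{eqheat}). For $\varphi\in\mathcal{D}$ we have $\langle U_{t},\varphi\rangle=\langle f,G_{\sqrt{t}}\ast\varphi\rangle$. This tends to $\langle f,\varphi\rangle$ as $t\to0^{+}$, since $G_{\sqrt{t}}\ast\varphi\to\varphi$ in $\mathcal{S}$. Finally, (\ref{eqsmooth}) with $R=\sqrt{t_{0}}$ gives
$$
|\langle U_{t},\varphi\rangle|\leq K\|f\|_{-N}\,t^{-N/2}\|\varphi\|_{E},
$$
which is (\ref{eqheatbound}) with $k=N/2$.
\end{proof}

\end{document}
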